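\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\def\C{{\mathfrak{C}}}
\def\tc{{\mathcal{TC}}}
\def\s{{\mathbf{s}}}
\def\rest{{\upharpoonright}}

\begin{document}

\title{Ugly abelian groups and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah and Str\"ungmann proved under $CH$ that for every ideal $I$ of
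sets of primes containing the finite sets there is an $\aleph_1$-free
abelian group $G$ such that $\Ext(G,\bigoplus_{p\in P}\Z(p))=0$ exactly
when $P\in I$. We prove this from $2^{\aleph_0}\le\aleph_2$. Moreover, we
prescribe the whole class of torsion groups $T$ with $\Ext(G,T)=0$, and
$G$ can be made $\aleph_k$-free for any $k<\omega$. The bound $\aleph_2$
is optimal: the statement is independent of $ZFC+2^{\aleph_0}=\aleph_3$,
even if arbitrary torsion-free groups are admitted. For ideals with at
most $\aleph_1$ generators it holds in $ZFC$, and this bound is optimal too.
\end{abstract}

\maketitle

\section{Introduction}

Baer \cite{B} asked for which torsion-free groups $G$ and torsion groups
$T$ one has $\Ext(G,T)=0$. Following Str\"ungmann and Wallutis \cite{SW},
write $\tc(G)$ for the class of torsion groups $T$ with this property.
Griffith \cite{G} showed that $\tc(G)$ contains all torsion groups only if
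$G$ is free. The classes belonging to countable groups and to completely
decomposable groups were determined in \cite{SW}, and groups of arbitrary
size were studied under $V=L$ in \cite{St1} and \cite{St2}. The main
invariant of $\tc(G)$ is the ideal $I(G)$ of all sets $P$ of primes such
that $\bigoplus_{p\in P}\Z(p)\in\tc(G)$. Shelah and Str\"ungmann
\cite[Theorem 2.6]{SS1} discovered that under $CH$ every ideal containing
the finite sets is $I(G)$ for an $\aleph_1$-free group $G$ of size
$\aleph_1$. From this they deduced the existence of groups with prescribed
$\tc(G)$. They also obtained ``ugly'' groups, whose class $\tc(G)$ does
not come from any completely decomposable group. Their proof uses $CH$
twice, once to exhaust the ideal in $\omega_1$ steps and once to obtain the
weak diamond. We know of no later work that weakens this hypothesis.

In this paper we determine how large the continuum may be. In sections 2
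and 3 we show that $2^{\aleph_0}\le\aleph_2$ suffices to realize all these
ideals and classes by groups of size $2^{\aleph_0}$, and that no hypothesis
is needed if the ideal has at most $\aleph_1$ generators (Theorem
\ref{main}). Ugly groups of size $\aleph_1$ exist in $ZFC$. If larger
groups are allowed, then they can be chosen $\aleph_k$-free for any
$k<\omega$. For the smallest class, that of the torsion cotorsion groups,
this last statement follows from a theorem of Dugas, Herden and Shelah
\cite{DHS}.

In section 4 we prove that one cannot go further. There is a model of
$2^{\aleph_0}=\aleph_3$ in which no torsion-free group $G$, of any
cardinality, satisfies $I(G)=\{P:\sum_{p\in P}1/p<\infty\}$. In the same
model no maximal ideal is realized, and neither is a certain ideal with
$\aleph_2$ generators (Theorem \ref{failure}). No large cardinals are
used, and $\aleph_3$ may be replaced by any larger successor cardinal.

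Throughout, groups are abelian and $\Pi$ is the set of primes. An
\emph{ideal} is an ideal of subsets of $\Pi$ which contains all finite
sets and may contain $\Pi$. A group is \emph{$\kappa$-free} if its
subgroups of size less than $\kappa$ are free. Our general references are
\cite{Fu} and \cite{EM}.

\section{The construction}

In this section we construct groups $G$ such that $\Ext(G,T)\ne0$ for one
given countable group $T$, while $\tc(G)$ remains large. For
$P\subseteq\Pi$ and $p\in\Pi$ put
\[
T_P=\bigoplus_{q\in P}\Z(q),\qquad U_p=\bigoplus_{n<\omega}\Z(p^{n+1}),
\qquad R_P=\langle 1,\,1/q:q\in P\rangle\subseteq\Q .
\]
For a torsion group $T$ let $t_p(T)$ be its $p$-component and
$\supp T=\{p:pT\ne T\}$. The group $\Ext(R_P,T)$ is the cokernel of
$T\to\prod_{p\in P}T/pT$, and $T/t_p(T)$ is a $\Z[1/p]$-module. Hence
\begin{equation}\label{rankone}
\begin{aligned}
\Ext(R_P,T)&=0&&\text{if $P\cap\supp T$ is finite,}\\
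\Ext(\Z[1/p],T)&=0&&\text{if $t_p(T)$ is cotorsion.}
\end{aligned}
\end{equation}
On the other hand, for infinite $Q\subseteq P$,
\begin{equation}\label{large}
|\Ext(R_Q,T_P)|=|\Ext(\Z[1/p],U_p)|=2^{\aleph_0},
\end{equation}
since the first group is $(\prod_{q\in Q}\Z(q))/T_Q$ and the second maps
onto the $p$-adic completion of $U_p$ modulo $U_p$. We also use Eklof's
lemma \cite[XII.1]{EM}: if $G$ is the union of a continuous chain of
subgroups $G_\alpha$ with $\Ext(G_0,T)=0$ and
$\Ext(G_{\alpha+1}/G_\alpha,T)=0$ for all $\alpha$, then $\Ext(G,T)=0$.

\begin{definition}
A {\rm system} $\s$ consists of a well-ordered set $\Lambda$, a free group
$F=F_*\oplus\bigoplus_{t\in\Lambda}F_t$ with a fixed basis in each
summand, and elements
\[
k_{t,n}=a_{t,n}-u_{t,n}\qquad(t\in\Lambda,\ n<\omega),
\]
where $a_{t,n}\in F_t$ and
$u_{t,n}\in F_{<t}:=F_*\oplus\bigoplus_{s<t}F_s$. We require for each $t$
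that $F_t$ is countable, that the $a_{t,n}$ are linearly independent, and
that the {\rm factor} $F_t/\langle a_{t,n}:n<\omega\rangle$ is
torsion-free. For $\Omega\subseteq\Lambda$ let
$K_\Omega=\langle k_{t,n}:t\in\Omega,\ n<\omega\rangle$, and put
$G(\s)=F/K_\Lambda$.
\end{definition}

The $k_{t,n}$ form a basis of $K_\Lambda$, and
$K_\Lambda\cap F_{<t}=K_{\{s:s<t\}}$. So the images $G_{<t}$ of the groups
$F_{<t}$ form a continuous chain of pure subgroups of $G(\s)$. It starts
with $F_*$, and its successive quotients are the factors of $\s$.

A \emph{$T$-colouring} is a map $c:\Lambda\times\omega\to T$. A
homomorphism $g:F\to T$ \emph{solves $c$ on $\Omega$} if
$g(k_{t,n})=c(t,n)$ for all $t\in\Omega$ and $n<\omega$. Thus
$\Ext(G(\s),T)=0$ if and only if every $T$-colouring can be solved on
$\Lambda$. Call $\Omega$ \emph{free} if $F/K_\Omega$ is free.
Equivalently, every colouring with values in any group can be solved on
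$\Omega$. If $\kappa$ is uncountable and all sets of size less than
$\kappa$ are free, then $G(\s)$ is $\kappa$-free, because each subgroup of
size less than $\kappa$ embeds into $F/K_\Omega$ for such an $\Omega$.
Solutions will be built by the following step.

\begin{lemma}\label{step}
Let $c$ be a $T$-colouring, $t\in\Lambda$, and $g$ a map into $T$ defined
on a set of basis elements outside $F_t$. Suppose that for each $n\ge m$
there is a basis element $x_n\notin\dom g$ which occurs in $u_{t,n}$ with
coefficient $1$ and in no other $u_{t,n'}$. Then $g$ can be extended to the
basis of $F_t$ and to the basis elements occurring in the $u_{t,n}$ so
that $g(k_{t,n})=c(t,n)$ for all $n$.
\end{lemma}

\begin{proof}
Send to $0$ the basis elements outside $\dom g\cup\{x_n:n\ge m\}$ which
occur in some $u_{t,n}$. The $a_{t,n}$ with $n<m$ freely generate a pure
subgroup of finite rank of $F_t$, hence a summand. So we can define $g$ on
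$F_t$ to satisfy the first $m$ equations. For $n\ge m$ the $n$-th equation
then determines $g(x_n)$.
\end{proof}

Call $\s$ \emph{elementary} if $\Lambda=\omega_1$, $F_*$ is countable and
$G(\s)$ is $\aleph_1$-free. In that case every initial segment
$\alpha<\omega_1$ is free, since
$F/K_\alpha\cong G_{<\alpha}\oplus\bigoplus_{\gamma\ge\alpha}F_\gamma$.
Our first proposition replaces the ladder system group of \cite{SS1} by a
group modelled on Luzin's almost disjoint family, for which no prediction
principle is needed.

\begin{proposition}\label{luzin}
Let $Y_\alpha$ $(\alpha<\omega_1)$ be infinite subsets of
$P\subseteq\Pi$. There are infinite sets $P_\alpha\subseteq Y_\alpha$ and
an elementary system $\s$ with factors $R_{P_\alpha}$ such that
$\Ext(G(\s),T_P)\ne0$.
\end{proposition}

\begin{proof}
Let $F_*$ have basis $\{v_n:n<\omega\}$ and let $F_\alpha$ have basis
$\{y_\alpha\}\cup\{z_{\alpha,n}:n<\omega\}$. Enumerate
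$\{v_n:n<\omega\}\cup\{y_\gamma:\gamma<\alpha\}$ without repetitions as
$\{u_{\alpha,n}:n<\omega\}$. By recursion on $\alpha$ we choose distinct
primes $p_{\alpha,n}\in Y_\alpha$ and put
\[
k_{\alpha,n}=(y_\alpha-p_{\alpha,n}z_{\alpha,n})-u_{\alpha,n},\qquad
P_\alpha=\{p_{\alpha,n}:n<\omega\}.
\]
The factor at $\alpha$ is then $R_{P_\alpha}$, with $y_\alpha$
corresponding to $1$. We must keep all $G_{<\alpha}$ free. At limit stages
this follows from Pontryagin's criterion.

Assume that $H=G_{<\alpha}$ is free and drop the index $\alpha$. The $u_n$
form a maximal independent subset of $H$. Let $L_n$ be the pure closure of
$\{u_i:i<n\}$ in $H$. It is finitely generated, and $u_n$ is non-zero in
the free group $H/L_n$. Hence we can choose distinct $p_n\in Y_\alpha$ with
\begin{equation}\label{choice}
u_n\notin L_n+p_nH .
\end{equation}
Let $L'_m$ be the pure closure of $L_m+\Z y$ in $G_{<\alpha+1}$. Then
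$L'_m\cap H=L_m$, so $L'_m/L_m$ is a group between $\Z$ and $R_{P_\alpha}$.
If it contains $1/p_n$, then $z_n+h\in L'_m$ for some $h\in H$, and
\[
p_nh-u_n=p_n(z_n+h)-y\in L'_m\cap H=L_m .
\]
By (\ref{choice}) this forces $n<m$. Thus every $L'_m$ is finitely
generated, and $G_{<\alpha+1}=\bigcup_mL'_m$ is free.

Finally, let $c(\alpha,n)$ generate the summand $\Z(p_{\alpha,n})$ of
$T_P$. If $g$ solves $c$, then
$g(y_\alpha)-g(u_{\alpha,n})\notin p_{\alpha,n}T_P$ for all $\alpha$ and
$n$. In particular $g(y_\alpha)\ne g(y_\gamma)$ whenever $\gamma<\alpha$.
This is impossible, as $T_P$ is countable.
\end{proof}

For a single prime the familiar group built on a binary tree suffices.

\begin{proposition}\label{tree}
For every prime $p$ there is an elementary system $\s$, all of whose
factors are $\Z[1/p]$, such that $\Ext(G(\s),U_p)\ne0$.
\end{proposition}

\begin{proof}
Take distinct $\rho_\alpha\in2^\omega$ for $\alpha<\omega_1$. Let $F_*$
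have basis $\{v_\nu:\nu\in2^{<\omega}\}$, let $F_\alpha$ have basis
$\{y_{\alpha,n}:n<\omega\}$, and put
$k_{\alpha,n}=(y_{\alpha,n}-py_{\alpha,n+1})-v_{\rho_\alpha\rest n}$. A
countable set of indices is free: list it in order type at most $\omega$
and apply Lemma \ref{step} successively with $x_n=v_{\rho_\alpha\rest n}$.

Let $e_n$ generate the summand $\Z(p^{n+1})$ of $U_p$ and put
$c(\alpha,n)=\rho_\alpha(n)e_n$. Suppose that $g$ solves $c$. Choose
$\alpha\ne\gamma$ with $g(y_{\alpha,0})=g(y_{\gamma,0})$, and let $m$ be
least with $\rho_\alpha(m)\ne\rho_\gamma(m)$. Applying $g$ to
$\sum_{n\le m}p^n(k_{\alpha,n}-k_{\gamma,n})$ gives
$p^me_m\in p^{m+1}U_p$, a contradiction.
\end{proof}

Next we glue systems along a tree, a device used in \cite{ES} and
\cite{SS2}. Let $\Theta$ be a well-ordered set of $\omega$-sequences, and
let $\s^\eta$ $(\eta\in\Theta)$ be systems with the same index set
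$\Lambda$. Let $E$ be free on the symbols $x_{t,\nu}$, where $t\in\Lambda$
and $\nu$ is a finite initial segment of a member of $\Theta$. The
\emph{amalgam} of the $\s^\eta$ is the system indexed by
$\Lambda\times\Theta$, ordered lexicographically, with
\[
F_*=E\oplus\bigoplus_{\eta\in\Theta}F^\eta_*,\qquad
F_{(t,\eta)}=F^\eta_t,\qquad
k_{(t,\eta),n}=k^\eta_{t,n}-x_{t,\eta\rest n}.
\]
Let $G$ be its group. For $\Theta'\subseteq\Theta$ let $G_{\Theta'}$ be
the image of $E\oplus\bigoplus_{\eta\in\Theta'}F^\eta$ in $G$. Then
$G_{\Theta'}$ embeds into $F/K_{\Lambda\times\Theta'}$ and
$G/G_{\Theta'}\cong\bigoplus_{\eta\notin\Theta'}G(\s^\eta)$. Therefore
\begin{equation}\label{amalgam}
\text{if $\Lambda\times\Theta'$ is free, then }\quad
\bigcap_{\eta\in\Theta\setminus\Theta'}\tc(G(\s^\eta))\subseteq\tc(G).
\end{equation}

\begin{lemma}\label{twofree}
If all $\s^\eta$ are elementary and $|\Theta'|=\aleph_1$, then
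$\omega_1\times\Theta'$ is free in the amalgam.
\end{lemma}

\begin{proof}
Fix a colouring and list $\Theta'$ as $\{\eta_i:i<\omega_1\}$ without
repetitions. We build a solution $g$ in $\omega_1$ stages. Before stage $i$
it is defined exactly on the $x_{\alpha,\nu}$ with $\alpha<i$ and on the
groups $F^{\eta_j}_{<i}$ with $j<i$, and it solves the colouring at
$(\alpha,\eta_j)$ for all $\alpha,j<i$. This persists at limits.

At stage $i$ first define $g$ on $F^{\eta_i}_{<i}$ so as to solve the
colouring at all $(\alpha,\eta_i)$ with $\alpha<i$. This is possible
because the relevant values $g(x_{\alpha,\nu})$ are known and the initial
segment $i$ is free in $\s^{\eta_i}$. Next list the pairs $(i,\eta_j)$,
$j\le i$, in order type at most $\omega$. When $(i,\eta_j)$ is reached,
only finitely many of them have been treated, so $g(x_{i,\eta_j\rest n})$
is undefined for all large $n$ and Lemma \ref{step} applies. Finally send
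the remaining $x_{i,\nu}$ to $0$.
\end{proof}

The next proposition is the key to passing beyond $CH$. There may be more
than $\aleph_2$ homomorphisms $E\to T$, too many to treat one at a time.
But then the weak diamond holds, and it lets a single $\s^\eta$ deal with
all homomorphisms assembled from a fixed set of $\aleph_1$ countable pieces.

\begin{proposition}[$2^{\aleph_0}=\aleph_2$]\label{key}
Let $T$ be a countable group and let $\s^\beta$ $(\beta<\omega_2)$ be
elementary systems. Assume that $\Ext(G(\s^\beta),T)\ne0$ for all $\beta$,
and that $|\Ext(R,T)|=\aleph_2$ for every factor $R$ of any $\s^\beta$. Let
$G$ be the group of their amalgam along a one-to-one enumeration
$\{\eta_\beta:\beta<\omega_2\}$ of $2^\omega$. Then $G$ is $\aleph_2$-free
of size $\aleph_2$, $\Ext(G,T)\ne0$, and
\[
\bigcap_{\xi\le\beta<\omega_2}\tc(G(\s^\beta))\subseteq\tc(G)
\qquad\text{for every }\xi<\omega_2 .
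\]
\end{proposition}

\begin{proof}
By Lemma \ref{twofree} and (\ref{amalgam}) we only have to find a
$T$-colouring $c$ for which no $g$ satisfies all the equations
\begin{equation}\label{equations}
g(a^\beta_{\alpha,n})-g(u^\beta_{\alpha,n})-g(x_{\alpha,\eta_\beta\rest n})
=c(\alpha,\beta,n).
\end{equation}

\emph{Case 1: $2^{\aleph_1}=\aleph_2$.} Write
$\Hom(E,T)=\{g_\beta:\beta<\omega_2\}$. Choose an unsolvable $T$-colouring
$c^\beta$ of $\s^\beta$ and put
$c(\alpha,\beta,n)=c^\beta(\alpha,n)-g_\beta(x_{\alpha,\eta_\beta\rest n})$.
If $g$ solves $c$ and $g\rest E=g_\beta$, then $g\rest F^\beta$ solves
$c^\beta$, a contradiction.

\emph{Case 2: $2^{\aleph_0}<2^{\aleph_1}$.} Let
$\{r_\gamma:\gamma<\omega_2\}$ list all maps $2^{<\omega}\to T$. For
$\alpha<\omega_1$ and $\beta<\omega_2$ let $N_{\alpha,\beta}$ be the
subgroup of $T^\omega$ generated by the sequences
\[
\bigl(h(a^\beta_{\alpha,n})\bigr)_n\quad(h\in\Hom(F^\beta_\alpha,T))
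\qquad\text{and}\qquad
\bigl(r_\gamma(\eta_\beta\rest n)\bigr)_n\quad(\gamma<\beta).
\]
The quotient of $T^\omega$ by the sequences of the first kind is
$\Ext(R,T)$ for a factor $R$, so it has size $\aleph_2$. There are at most
$\aleph_1$ sequences of the second kind. Hence we may pick
$d_{\alpha,\beta}\in T^\omega\setminus N_{\alpha,\beta}$.

For $h\in\Hom(F^\beta_{<\alpha},T)$ put $\Phi^\beta_\alpha(h)=1$ if
$(h(u^\beta_{\alpha,n}))_n\in N_{\alpha,\beta}$, and
$\Phi^\beta_\alpha(h)=0$ otherwise. The groups $F^\beta_{<\alpha}$ form a
continuous chain of countable groups with union $F^\beta$, and $T$ is
countable. So the weak diamond, which follows from
$2^{\aleph_0}<2^{\aleph_1}$ by \cite{DS}, gives for each $\beta$ a map
$\rho_\beta:\omega_1\to\{0,1\}$ such that
\begin{equation}\label{weak}
\text{for every $h\in\Hom(F^\beta,T)$ there is $\alpha$ with }\
\Phi^\beta_\alpha(h\rest F^\beta_{<\alpha})=\rho_\beta(\alpha).
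\end{equation}
Put $c(\alpha,\beta,n)=\rho_\beta(\alpha)\,d_{\alpha,\beta}(n)$ and suppose
that $g$ solves $c$. There is $\beta<\omega_2$ such that all the maps
$\nu\mapsto g(x_{\alpha,\nu})$, $\alpha<\omega_1$, belong to
$\{r_\gamma:\gamma<\beta\}$. For this $\beta$ and every $\alpha$, the first
and third terms of (\ref{equations}) define members of $N_{\alpha,\beta}$.
Hence $(g(u^\beta_{\alpha,n}))_n\in N_{\alpha,\beta}$ if and only if
$\rho_\beta(\alpha)=0$. This contradicts (\ref{weak}) for
$h=g\rest F^\beta$.
\end{proof}

At the price of a larger cardinality, amalgamation raises the degree of
freeness in $ZFC$. The argument is Shelah's easy black box together with
his freeness lemma \cite{Sh2} (see also \cite{DHS}), applied on top of a
given system.

\begin{proposition}\label{kfree}
Let $\s$ be a system, $T$ a group with $\Ext(G(\s),T)\ne0$, and
$1\le k<\omega$. There is an $\aleph_k$-free group $G$ with
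$\Ext(G,T)\ne0$ and $\tc(G(\s))\subseteq\tc(G)$.
\end{proposition}

\begin{proof}
Let $\s'$ be the amalgam of copies of $\s$ along
$\Theta=(T^\Lambda)^\omega$. Then $\tc(G(\s))\subseteq\tc(G(\s'))$ by
(\ref{amalgam}) with $\Theta'=\emptyset$. Take an unsolvable $T$-colouring
$c$ of $\s$ and put $c'((t,\eta),n)=c(t,n)-\eta(n)(t)$. If $g$ solves $c'$,
define $\eta$ recursively by $\eta(n)(t)=g(x_{t,\eta\rest n})$. Then
$g\rest F^\eta$ solves $c$, which is impossible. So $\Ext(G(\s'),T)\ne0$.

Perform this operation $k$ times and let $G$ be the resulting group. The
index set is now $\Lambda\times\Theta_1\times\dots\times\Theta_k$. The
$n$-th relation at $(t,\bar\eta)$ is the $n$-th relation at $t$ of the
$\bar\eta$-th copy of $\s$, minus
$\sum_{j=1}^kx_{t,\bar\eta\langle j,n\rangle}$. Here
$\bar\eta\langle j,n\rangle$ is $\bar\eta$ with $\eta_j$ replaced by
$\eta_j\rest n$. A \emph{$j$-line} is a maximal set of tuples $\bar\eta$
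which agree outside the coordinate $j$.

Let $\Delta$ be a set of at most $\aleph_m$ tuples, each of which is
equipped with more than $m$ permitted directions $j$. We claim that
$\Delta$ can be well-ordered so that every tuple has only finitely many
predecessors on its $j$-line, for some permitted $j$. For $m=0$ take an
order of type at most $\omega$. For $m>0$ write the set of all coordinates
of members of $\Delta$ as the union of a continuous chain of sets $N_i$ of
size less than $\aleph_m$, with $N_0=\emptyset$. Put
$\Delta_i=\Delta\cap N_i^k$. A tuple in $\Delta_{i+1}\setminus\Delta_i$ has
a coordinate $\eta_j\notin N_i$, and its lines in the other directions miss
$\Delta_i$. Forbid this direction $j$, apply the induction hypothesis to
each $\Delta_{i+1}\setminus\Delta_i$, and concatenate the orders. This
proves the claim.

Now let $\Omega$ be a set of fewer than $\aleph_k$ indices $(t,\bar\eta)$.
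Order it first by $t$ and, for fixed $t$, by the claim with $m=k-1$. When
$(t,\bar\eta)$ is reached, no earlier relation involves
$F_{(t,\bar\eta)}$. Also, for some $j$ and all large $n$, no earlier
relation involves $x_{t,\bar\eta\langle j,n\rangle}$. So Lemma \ref{step}
solves any colouring on $\Omega$, and $G$ is $\aleph_k$-free.
\end{proof}

\section{The realization}

For $A\subseteq\Pi$ and an ideal $I$ let
\[
\C(A,I)=\{T\text{ torsion}:\ \supp T\in I\text{ and $t_p(T)$ is cotorsion
for all }p\notin A\}.
\]
A torsion group $T$ maps onto $T_{\supp T}$. If $t_p(T)$ is not cotorsion,
then its basic subgroup is unbounded, so $T$ maps onto $U_p$ by Szele's
theorem \cite[Theorem 36.1]{Fu}. Thus every torsion group outside
$\C(A,I)$ maps onto one of the groups
\begin{equation}\label{tests}
T_P\quad(P\notin I),\qquad U_p\quad(p\notin A).
\end{equation}

The classes $\C(A,I)$ are the ones realized under $CH$ in
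\cite[Theorem 3.1]{SS1}. Indeed, let $\C$ satisfy the four conditions
listed there and be closed under finite direct sums, as every $\tc(G)$ is.
Put $A=\{p:U_p\in\C\}$ and $I=\{P:T_P\in\C\}$. Closure under epimorphic
images gives $\C\subseteq\C(A,I)$, and the remaining conditions give the
reverse inclusion. Under $V=L$ every $\tc(G)$ has this form (see
\cite[section 3]{SS1}), so no other class can be realized from an upper
bound on the continuum alone.

\begin{theorem}\label{main}
Let $A\subseteq\Pi$ and let $I$ be an ideal. Assume that
$2^{\aleph_0}\le\aleph_2$, or that $I$ is generated by at most $\aleph_1$
sets.
\begin{enumerate}
\item There is an $\aleph_1$-free group $G$ of cardinality $2^{\aleph_0}$
with $\tc(G)=\C(A,I)$. In particular, $T_P\in\tc(G)$ if and only if
$P\in I$. If $2^{\aleph_0}=\aleph_2$, then $G$ can be chosen
$\aleph_2$-free.
\item For every $1\le k<\omega$ there is an $\aleph_k$-free group $G$ with
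$\tc(G)=\C(A,I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\C=\C(A,I)$. For each group $T$ in (\ref{tests}) we shall find a
system $\s_T$ such that
\begin{equation}\label{goal}
\C\subseteq\tc(G(\s_T))\qquad\text{and}\qquad T\notin\tc(G(\s_T)).
\end{equation}

Let $P\notin I$ and $\mathcal X=\{X_\xi:\xi<\omega_1\}\subseteq I$. No
finite union of members of $\mathcal X$ almost contains $P$. So for each
$\alpha<\omega_1$ there is an infinite $Y_\alpha\subseteq P$ which has
finite intersection with every $X_\xi$, $\xi\le\alpha$. Let
$\s(P,\mathcal X)$ be the system given by Proposition \ref{luzin}, and let
$H$ be its group. Then $\Ext(H,T_P)\ne0$. If $T'$ is torsion and
$\supp T'\subseteq X_\xi$, then $\Ext(H,T')=0$ by Eklof's lemma, because
$H_{<\xi}$ is free and (\ref{rankone}) applies to all later factors.

Suppose that $I$ has at most $\aleph_1$ generators, as is always the case
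under $CH$. For $T=T_P$ take $\s_T=\s(P,\mathcal X)$ with $\mathcal X$
cofinal in $I$. For $T=U_p$ take the system of Proposition \ref{tree},
which satisfies (\ref{goal}) by (\ref{rankone}) and Eklof's lemma. These
groups are $\aleph_1$-free of size $\aleph_1$.

Suppose that $2^{\aleph_0}=\aleph_2$, and write
$I=\{X_\xi:\xi<\omega_2\}$. For $T=T_P$ let $\s_T$ be the amalgam of the
systems $\s^\beta=\s(P,\{X_\xi:\xi\le\beta\})$, $\beta<\omega_2$.
Proposition \ref{key} applies by (\ref{large}). If $T'\in\C$, then
$\supp T'=X_\xi$ for some $\xi$, so $T'\in\tc(G(\s^\beta))$ for all
$\beta\ge\xi$. This gives (\ref{goal}). For $T=U_p$ apply Proposition
\ref{key} to $\aleph_2$ copies of the system of Proposition \ref{tree}.
These groups are $\aleph_2$-free of size $\aleph_2$.

In either case let $G$ be the direct sum of all $G(\s_T)$ and a free group
of rank $2^{\aleph_0}$. Then $\tc(G)$ includes $\C$, is closed under
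epimorphic images, and contains none of the groups (\ref{tests}). Hence
$\tc(G)=\C$, which proves (i). For (ii), replace each summand $G(\s_T)$ by
the group which Proposition \ref{kfree} provides for $\s_T$ and $T$.
\end{proof}

\begin{remark}
Theorem 2.6 of \cite{SS1} is worded for ideals on the set of all prime
powers. In that wording a restriction has to be understood, since every
unbounded direct sum of cyclic $p$-groups maps onto $U_p$. Theorem
\ref{main} covers all such ideals that come from a class $\C(A,I)$.
Moreover, only the existence half of \cite[Theorem 3.1]{SS1} can extend to
$2^{\aleph_0}=\aleph_2$. Under $MA(\aleph_1)$ there is a non-free $G$ of
size $\aleph_1$ such that $\tc(G)$ contains all countable torsion groups
(see \cite[Chapter XII]{EM}), and by \cite{G} this class is not of the form
$\C(A,I)$.
\end{remark}

We can also remove $CH$ from \cite[Corollary 3.3]{SS1}.

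\begin{corollary}
For every infinite $P\subseteq\Pi$ there is an $\aleph_1$-free group $G$ of
size $\aleph_1$ such that $T_P\notin\tc(G)$, while every infinite
$Q\subseteq P$ has an infinite subset $Q_1$ with $T_{Q_1}\in\tc(G)$. No
completely decomposable group $C$ satisfies $\tc(C)=\tc(G)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{luzin} to an almost disjoint family
$\{Y_\alpha:\alpha<\omega_1\}$ on $P$. Let $Q_1=Q\cap Y_\alpha$ if this is
infinite for some $\alpha$, and $Q_1=Q$ otherwise. Then $Q_1\cap P_\gamma$
is finite for all large $\gamma$, so $T_{Q_1}\in\tc(G)$ by (\ref{rankone})
and Eklof's lemma. The last assertion follows from
\cite[Theorem 3.6(v)]{SW}: if $T_P\notin\tc(C)$, then $P$ has an infinite
subset $Q$ such that $T_X\notin\tc(C)$ for all infinite $X\subseteq Q$.
\end{proof}

\section{The independence}

In this section we show that both bounds in Theorem \ref{main} are
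optimal. Recall that $I(G)=\{P\subseteq\Pi:T_P\in\tc(G)\}$.

Let $G$ be torsion-free with a maximal independent subset $B$, and put
$\widehat T_X=\prod_{p\in X}\Z(p)$. We have $\Ext(G,\widehat T_X)=0$, and
$\widehat T_X/T_X$ is a vector space over $\Q$. So the homomorphisms
$G\to\widehat T_X/T_X$ correspond to arbitrary maps on $B$, and the long
exact sequence gives
\begin{equation}\label{criterion}
\begin{gathered}
X\in I(G)\ \text{ if and only if for every $c:B\to\widehat T_X$ there is}\\
f\in\Hom(G,\widehat T_X)\ \text{ with $f(b)-c(b)\in T_X$ for all $b\in B$.}
\end{gathered}
\end{equation}
For $C\subseteq B$ and finite $u\subseteq B\setminus C$ let $D(u/C)$ be the
set of primes $p$ for which $u$ is linearly dependent over $\Z/p\Z$ modulo
$\langle C\rangle+pG$.

\begin{definition}
The set $B$ is {\rm tame} if
\begin{enumerate}
\item $D(u/\emptyset)$ is finite for every finite $u\subseteq B$;
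\item for countable $C\subseteq B$, every family of pairwise disjoint
finite sets $u\subseteq B\setminus C$ with $D(u/C)$ infinite is countable.
\end{enumerate}
A sequence $\langle X_\xi:\xi<\omega_2\rangle$ of subsets of $\Pi$ is
{\rm hitting} if every infinite $Y\subseteq\Pi$ is disjoint from $X_\xi$
for at most $\aleph_1$ many $\xi$.
\end{definition}

Given a hitting sequence and $\aleph_1$ infinite sets of primes, some
$X_\xi$ has infinite intersection with all of them. To see this, apply the
definition to their cofinite subsets.

We first show that, under $MA(\aleph_1)$, a hitting sequence in $I(G)$
makes $B$ tame. The tree in the next proof is a variant of the hidden trees
of Roitman and Soukup \cite{RS}.

\begin{lemma}[$MA(\aleph_1)$]\label{hidden}
Let $W_i$ $(i<\omega_1)$ be infinite subsets of a countable set $W$. There
are maps $d_i:W_i\to\{0,1\}$ such that no function on $W$ agrees with every
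$d_i$ on a cofinite subset of $W_i$.
\end{lemma}

\begin{proof}
Consider triples $(m,e,s)$, where $e:2^{\le m}\to W$ is injective and $s$
is an injection of a finite subset of $\omega_1$ into $2^m$. Let
$(m',e',s')$ extend $(m,e,s)$ if $m'\ge m$, $e'\supseteq e$,
$\dom s'\supseteq\dom s$, and for $i\in\dom s$ we have
$s'(i)\supseteq s(i)$ and $e'(s'(i)\rest n)\in W_i$ whenever $m<n\le m'$.

Suppose that $s_0$ and $s_1$ agree on their common domain. Then
$(m,e,s_0)$ and $(m,e,s_1)$ have a common extension of height $m+1$. Namely,
append $0$ to $s_0(i)$ for $i\in\dom s_0$, append $1$ to $s_1(i)$ for
$i\in\dom s_1\setminus\dom s_0$, and choose new values of $e$ in the
appropriate sets $W_i$. By the $\Delta$-system lemma the poset is therefore
ccc. The same step shows that we can always increase $m$ and add any $i$ to
$\dom s$.

Hence $MA(\aleph_1)$ yields an injection $e:2^{<\omega}\to W$ and distinct
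$\eta_i\in2^\omega$ such that $e(\eta_i\rest n)\in W_i$ for all large $n$.
Choose $d_i$ with $d_i(e(\eta_i\rest n))=\eta_i(n)$ for these $n$. If
$\varphi$ almost agrees with each $d_i$, then
$\eta_i(n)=\varphi(e(\eta_i\rest n))$ for all large $n$. Only countably
many sequences satisfy this recursion, a contradiction.
\end{proof}

\begin{lemma}[$MA(\aleph_1)$]\label{tame}
If $I(G)$ contains all terms of a hitting sequence, then $B$ is tame.
\end{lemma}

\begin{proof}
Suppose that $D(u/\emptyset)$ is infinite, and choose $X\in I(G)$ meeting
it in an infinite set. For each $p\in X\cap D(u/\emptyset)$ choose the
coordinates $c(b)_p$, $b\in u$, so that they violate a linear relation
satisfied by $u$ in $G/pG$. This contradicts (\ref{criterion}).

Suppose that $C$ and $\{u_i:i<\omega_1\}$ violate (ii). Choose $X\in I(G)$
such that all $D_i=X\cap D(u_i/C)$ are infinite. For $p\in D_i$ fix a
relation
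\[
\sum_{b\in u_i}m_{i,p,b}\,b\equiv w_{i,p}\pmod{pG},\qquad
w_{i,p}\in\langle C\rangle,
\]
in which some coefficient is prime to $p$. Apply Lemma \ref{hidden} to
$W=X\times\langle C\rangle$ and $W_i=\{(p,w_{i,p}):p\in D_i\}$. As the
$u_i$ are disjoint, there is $c:B\to\widehat T_X$ such that
$\sum_{b\in u_i}m_{i,p,b}\,c(b)_p=d_i(p,w_{i,p})$ in $\Z/p\Z$ for all $i$
and all $p\in D_i$. If $f$ is as in (\ref{criterion}), then
$(p,w)\mapsto f(w)_p$ almost agrees with every $d_i$, a contradiction.
\end{proof}

Next we force $\Ext(G,T_\Pi)=0$ for tame $B$. We use finite approximations,
as in Shelah's solution of the Whitehead problem \cite{Sh1}. The point is
that this forcing leaves hitting sequences intact.

Call a map $q$ from a subset of $B$ to $\widehat T_\Pi$ \emph{consistent}
if, for each $p$, the map $b\mapsto q(b)_p$ respects all linear relations
which $\dom q$ satisfies in $G/pG$. By linear algebra, a consistent map
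extends to a homomorphism $G\to\widehat T_\Pi$. For $c:B\to\widehat T_\Pi$
let $\PP(c)$ be the set of finite consistent maps $q$ such that
$q(b)-c(b)\in T_\Pi$ for all $b\in\dom q$, ordered by extension. Call a
poset \emph{narrow} if it is ccc and each of its countable subsets lies in
a regular suborder of size at most $\aleph_1$. Every ccc poset of size at
most $\aleph_1$ is narrow.

\begin{lemma}\label{narrow}
If $B$ is tame, then $\PP(c)$ is narrow, and $\{q:b\in\dom q\}$ is dense
for every $b\in B$.
\end{lemma}

\begin{proof}
Let $b\notin\dom q$ and extend $q$ to a homomorphism $f$. Put
$q(b)_p=f(b)_p$ for $p$ in the finite set $D(\dom q\cup\{b\}/\emptyset)$,
and $q(b)_p=c(b)_p$ for all other $p$. The result is a condition, which
proves density.

For countable $C\subseteq B$ let $C^*$ be the union of $C$ and a maximal
family as in (ii). Then $C^*$ is countable, and $D(u/C)$ is finite for
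every finite $u\subseteq B\setminus C^*$.

To prove the ccc let $q_i$ $(i<\omega_1)$ be conditions. We may assume that
their domains form a $\Delta$-system with root $r$ and, as $T_\Pi$ is
countable, that they agree on $r$. Put $u_i=\dom q_i\setminus r$. After
passing to a subsequence, $u_j$ is disjoint from $C_j^*$, where
$C_j=r\cup\bigcup_{i<j}u_i$. So for uncountably many $j$ the set
$D(u_j/C_j)$ is the same finite set $D$. For $p\in D$ the condition $q_j$
defines a linear functional on the span $V_{j,p}$ of $\dom q_j$ in $G/pG$,
and $V_{j,p}$ is a finite set. By the $\Delta$-system lemma there are $i<j$
among these indices whose functionals agree on $V_{i,p}\cap V_{j,p}$ for
all $p\in D$. Then $q_i\cup q_j$ respects the relations modulo each
$p\in D$. For $p\notin D$ no relation on $\dom q_i\cup u_j$ has a non-zero
coefficient on $u_j$. Hence $q_i\cup q_j$ is a condition.

Now let $C_0\subseteq B$ be countable. Put $C_{i+1}=C_i^*$, take unions at
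limits, and let $C=\bigcup_{i<\omega_1}C_i$. For finite
$u\subseteq B\setminus C$ we have $D(u/C)=D(u/C_i)$ for some $i$, so this
set is finite. It remains to show that $\PP_C=\{q:\dom q\subseteq C\}$,
which has size at most $\aleph_1$, is a regular suborder. Two conditions
are compatible exactly when their union is a condition, so we only need to
find reductions.

Let $q\in\PP(c)$ and $u=\dom q\setminus C$. Choose a finite $v\subseteq C$
such that, for each $p\in D(u/C)$, the intersection of the spans of $u$ and
$C$ in $G/pG$ lies in the span of $v$. Extend $q$ to a condition $q^+$ with
domain $\dom q\cup v$. We claim that every $q'\in\PP_C$ extending
$q^+\rest C$ is compatible with $q^+$. Consider a relation $x+y\in pG$,
where $x$ is a combination of $u$ and $y$ is a combination of $\dom q'$.
There is a combination $w$ of $v$ with $x-w\in pG$; for $p\notin D(u/C)$
take $w=0$. Then $q^+$ respects the relation $x-w\in pG$ and $q'$ respects
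$w+y\in pG$. So $q^+\cup q'$ is consistent.
\end{proof}

The following is a preservation argument of the kind introduced by Judah
and Shelah \cite{JS}.

\begin{lemma}\label{preserve}
A hitting sequence remains hitting after a finite support iteration of
narrow posets.
\end{lemma}

\begin{proof}
Consider any forcing over a model in which $\langle X_\xi\rangle$ is
hitting, and let $r$ force that $\dot Y\subseteq\Pi$ is infinite. Then
\begin{equation}\label{single}
|\{\xi:r\Vdash X_\xi\cap\dot Y=\emptyset\}|\le\aleph_1,
\end{equation}
because all these $X_\xi$ miss the infinite set
$\{p:r\nVdash p\notin\dot Y\}$.

We argue by induction on the length $\gamma$ of the iteration. Let $Y$ be
an infinite set of primes in the extension, and let
$Z=\{\xi:X_\xi\cap Y=\emptyset\}$. If $\gamma$ is a successor, then $Y$ has
a name involving countably many conditions of the last iterand. So it is
added by a regular suborder of size at most $\aleph_1$, and $Z$ is covered
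by $\aleph_1$ sets as in (\ref{single}). If $\gamma$ has uncountable
cofinality, then $Y$ appears at an earlier stage. Finally let
$\gamma=\sup_n\gamma_n$ with $\gamma_n<\gamma$, and fix a name $\dot Y$ for
$Y$ which is forced to be infinite. Let $Z_n$ be the set of $\xi$ for which
$X_\xi\cap\dot Y=\emptyset$ is forced by a member of the generic filter
with support in $\gamma_n$. Then $Z=\bigcup_nZ_n$. Applying (\ref{single})
at stage $\gamma_n$ to the trivial condition of the quotient forcing gives
$|Z_n|\le\aleph_1$.
\end{proof}

\begin{proposition}[$V=L$]\label{model}
Let $\kappa\ge\aleph_3$ be a successor cardinal. There is a ccc extension
in which $2^{\aleph_0}=\kappa$ and the following hold:
\begin{enumerate}
\item $MA(\aleph_1)$;
\item $\Ext(G,T_\Pi)=0$ for every torsion-free $G$ of size less than
$\kappa$ which has a tame maximal independent subset;
\item there are sets $X_\xi$ with $\sum_{p\in X_\xi}1/p<\infty$ such that
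$\langle X_\xi:\xi<\omega_2\rangle$ and
$\langle\Pi\setminus X_\xi:\xi<\omega_2\rangle$ are hitting;
\item $\Diamond_\lambda(S)$ holds for all regular $\lambda\ge\kappa$ and
all stationary $S\subseteq\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $J_n=\Pi\cap[4^n,4^{n+1})$ partition $\Pi$, and each has at least
two elements by Bertrand's postulate. First add $\aleph_2$ Cohen generic
elements of $\prod_nJ_n$, and let the $X_\xi$ be their ranges. Then
$\sum_{p\in X_\xi}1/p\le\sum_n4^{-n}$. An infinite set $Y$ in this extension
depends on countably many coordinates. By genericity it meets both $X_\xi$
and $\Pi\setminus X_\xi$ for every other $\xi$. So both sequences are
hitting.

Continue with a finite support iteration of length $\kappa$. Since
$\kappa^{<\kappa}=\kappa$, the usual bookkeeping presents cofinally often
every ccc poset on $\omega_1$ and every triple $(G,B,c)$ of an intermediate
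model in which the underlying set of $G$ is an ordinal below $\kappa$. We
force with the poset if it is still ccc, and with $\PP(c)$ if $B$ is tame
at that stage. The whole forcing $\PP$ is ccc of size $\kappa$, and it
forces $2^{\aleph_0}=\kappa$ and (i). Lemmas \ref{narrow} and
\ref{preserve} give (iii).

For (ii) let $(G,B,c)$ be such a triple in the final model, with $B$ tame.
It lies in an intermediate model. It is tame in every intermediate model
containing it, because the sets $D(u/C)$ are absolute and $\omega_1$ is
preserved. So we forced with $\PP(c)$. The union of the generic filter is a
consistent map on $B$, and it extends to the homomorphism required in
(\ref{criterion}).

Item (iv) holds after any ccc forcing $\PP$ of size $\kappa$ over $L$.
Indeed, take $\PP\subseteq\kappa$. A nice name $\dot A$ for a subset $A$ of
$\lambda$ is then a subset of $\lambda\times\lambda$ with countable
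sections, so $\dot A\cap(\delta\times\delta)$ is a name for $A\cap\delta$
for club many $\delta$. By guessing names we see that $\PP$ preserves
$\Diamond^*_\lambda$, and also $\Diamond_\lambda(S')$ for $S'\in L$. By
Jensen's theorems, $L$ satisfies $\Diamond^*_\kappa$ and
$\Diamond_\lambda(S')$ for all stationary $S'$. For $\lambda=\kappa$ we
conclude by Kunen's theorem that $\Diamond^*_\kappa$ implies
$\Diamond_\kappa(S)$ for all stationary $S$. For $\lambda>\kappa$ the set
$S$ is a union of at most $\kappa$ constructible sets
$\{\delta:r\Vdash\delta\in\dot S\}$, and one of these is stationary.
\end{proof}

To handle groups of arbitrary size we quote two theorems of Shelah. A
\emph{$\lambda$-filtration} of $G$ is a continuous chain
$\langle G_\alpha:\alpha<\lambda\rangle$ of pure subgroups of size less
than $\lambda$ with union $G$. A group is \emph{$\mathcal S$-filtered} if
it is the union of a continuous chain which starts at $0$ and whose
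successive quotients lie in the class $\mathcal S$.
\begin{itemize}
\item[(D)] Let $\lambda$ be regular and uncountable,
$\langle G_\alpha\rangle$ a $\lambda$-filtration of $G$, $T$ countable, and
$S=\{\alpha:\Ext(G_\beta/G_\alpha,T)\ne0\text{ for some }\beta>\alpha\}$.
If $\Diamond_\lambda(S)$ holds, then $\Ext(G,T)\ne0$ (see
\cite[XII.1]{EM}).
\item[(SC)] Let $\mathcal S$ consist of groups of size at most $\kappa$,
and let $|G|>\kappa$ be singular. If all subgroups of $G$ of smaller size
are $\mathcal S$-filtered, then so is $G$ (see \cite{E}, or
\cite[IV.3.7 and XII.1.14]{EM}).
\end{itemize}

\begin{theorem}\label{failure}
In the model of Proposition \ref{model}, let $G$ be a torsion-free group
such that $I(G)$ contains all terms of a hitting sequence. Then
$\Pi\in I(G)$. Consequently, none of the following ideals is $I(G)$ for a
torsion-free group $G$:
\begin{enumerate}
\item the ideal $\{P:\sum_{p\in P}1/p<\infty\}$;
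\item its subideal generated by the $\aleph_2$ sets $X_\xi$ and the finite
sets;
\item any maximal proper ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a hitting sequence $\langle Z_\xi:\xi<\omega_2\rangle$. Let
$\mathcal A$ be the class of torsion-free $G$ with $Z_\xi\in I(G)$ for all
$\xi$; it is closed under subgroups. Let $\mathcal S$ be the class of
groups $H$ of size less than $\kappa$ with $\Ext(H,T_\Pi)=0$. By Eklof's
lemma it suffices to show that every $G\in\mathcal A$ is
$\mathcal S$-filtered. We use induction on $\lambda=|G|$.

If $\lambda<\kappa$, then $G\in\mathcal S$ by Lemma \ref{tame} and
Proposition \ref{model}(ii). If $\lambda>\kappa$ is singular, apply (SC).
Let $\lambda\ge\kappa$ be regular and fix a $\lambda$-filtration. By (D)
and Proposition \ref{model}(iv), for each $\xi$ there is a club of $\alpha$
such that $\Ext(G_\beta/G_\alpha,T_{Z_\xi})=0$ for all $\beta>\alpha$.
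Since $\lambda>\aleph_2$, the intersection of these clubs is a club. It
gives a filtration whose first term and successive quotients lie in
$\mathcal A$ and have size less than $\lambda$. They are
$\mathcal S$-filtered by induction, and hence so is $G$.

The ideals in (i) and (ii) are proper and contain the hitting sequence
$\langle X_\xi\rangle$. A maximal ideal contains $X_\xi$ for $\aleph_2$
many $\xi$, or $\Pi\setminus X_\xi$ for $\aleph_2$ many $\xi$. So it also
contains all terms of a hitting sequence.
\end{proof}

A large continuum does not by itself refute the realization theorem.

\begin{corollary}
If $ZFC$ is consistent, then each of the following statements is
independent of $ZFC+2^{\aleph_0}=\aleph_3$:
\begin{enumerate}
\item every class $\C(A,I)$ is $\tc(G)$ for an $\aleph_1$-free group $G$ of
size $2^{\aleph_0}$;
\item some torsion-free group $G$ satisfies
$I(G)=\{P:\sum_{p\in P}1/p<\infty\}$.
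\end{enumerate}
\end{corollary}

\begin{proof}
Statement (i) implies (ii), and (ii) fails in Theorem \ref{failure}. For a
model of (i), force $MA+2^{\aleph_0}=\aleph_3$ over $L$ by the usual ccc
iteration of size $\aleph_3$. In $L$ there is a non-reflecting stationary
set $S\subseteq\omega_3$ of ordinals of cofinality $\omega$. It keeps these
properties, and $\Diamond_{\omega_3}(S)$ holds by the proof of Proposition
\ref{model}(iv). In view of Proposition \ref{tree} and the proof of Theorem
\ref{main}, it is enough to obtain (\ref{goal}) for $T=T_P$, $P\notin I$,
with an $\aleph_1$-free group of size $\aleph_3$. Here the ladder
construction of \cite{SS1} works.

Write $I=\{Z_\xi:\xi<\omega_3\}$. For $\delta\in S$, $MA$ gives an infinite
set $P_\delta=\{p_{\delta,n}:n<\omega\}\subseteq P$ which is almost
disjoint from every $Z_\xi$ with $\xi\le\delta$. Choose increasing cofinal
maps $\eta_\delta:\omega\to\delta$. Take the system indexed by $S$ in which
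$F_*$ is free on $\{v_\nu:\nu<\omega_3\}$ and
$k_{\delta,n}=(y_\delta-p_{\delta,n}z_{\delta,n})-v_{\eta_\delta(n)}$. In
its group $G$ let $G_\gamma$ be generated by the $v_\nu$ with $\nu<\gamma$
and the $F_\delta$ with $\delta\in S\cap\gamma$. This is an
$\omega_3$-filtration. The quotient $G_{\gamma+1}/G_\gamma$ is
$\Z\oplus R_{P_\gamma}$ for $\gamma\in S$ and $\Z$ otherwise.

Since $S$ does not reflect, the ladders $\eta_\delta$ with
$\delta\in S\cap\gamma$ have pairwise disjoint tails. Any colouring can
therefore be solved on $S\cap\gamma$ by defining $g(v_\nu)$ by recursion on
$\nu$. On reaching the first point of the tail of $\eta_\delta$, define $g$
on $F_\delta$ so as to satisfy the finitely many preceding equations at
$\delta$. The remaining equations prescribe $g$ on that tail, and points on
no tail are sent to $0$. So every $G_\gamma$ is free. Now
$\C(A,I)\subseteq\tc(G)$ by (\ref{rankone}) and Eklof's lemma, and
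$T_P\notin\tc(G)$ by (D).
\end{proof}

\end{document}
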